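\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\R{\mathbb R}
\def\C{\mathbb C}

\begin{document}

\title{Scaling Constants of Self-inducing Domain Exchanges}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the scaling constants of self-inducing piecewise isometries of polygons. For rational angles, $\beta>1$ occurs exactly when $1/\beta$ is an algebraic integer whose conjugates have modulus less than $\beta^2$. Each such $\beta$ is realized by a rectangle exchange with almost all orbits periodic, and also by a minimal, uniquely ergodic one. If irrational angles are allowed, every real $\beta>1$ occurs.
\end{abstract}

Since the work of Adler--Kitchens--Tresser \cite{AKT} and Goetz \cite{Go}, the main way to understand a planar piecewise isometry has been to find a small copy of the map inside itself. Akiyama and Harriss \cite{AH} did this for a pentagonal rotation of a lozenge and examined its $7$-fold and $9$-fold analogues. Every scaling constant they met was a Pisot unit, that is, an algebraic unit $>1$ whose other conjugates lie in the open unit disc. They expected invertibility to account for the unit property. They left open what lies behind the Pisot property and what the correct general statement should be.

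This paper gives the complete list of scaling constants. First we prove an arithmetic restriction for rational angles. Second we show that there is no other restriction, even for minimal maps (Theorem \ref{Main}). Finally we show that the restriction disappears for irrational angles (Theorem \ref{All}). Consequences for $5$-fold and $7$-fold rotations are drawn in Section \ref{Other}.

Let $P\subset\C=\R^2$ be a finite union of convex polygons. A \emph{piecewise isometry} $T$ cuts $P$ into finitely many polygons and moves each by an isometry, so that the images tile $P$ again. It is \emph{rational} if the linear parts of these isometries generate a finite group. We call $T$ \emph{self-inducing} with \emph{scaling constant} $\beta>1$ if $T$ is not of finite order and there is a similarity $\psi$ of ratio $1/\beta$ such that $\psi(P)\subset P$ and the first return map to $\psi(P)$ is $\psi T\psi^{-1}$. Null sets are ignored in these definitions. Our examples satisfy the stronger condition that the first return map $\hat T$ to $\beta^{-1}P$ obeys
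\begin{equation}\label{Self}
\beta\,\hat T(\beta^{-1}z)=T(z)\qquad\text{for every }z\in P .
\end{equation}

In dimension one the basic example is the rotation by the golden mean. The scaling constant of a uniquely ergodic self-inducing interval exchange is always a unit \cite{PLV}. In the closely related setting of pseudo-Anosov maps, the stretch factor $\beta$ is a unit with all conjugates in the annulus $\beta^{-1}\le|z|\le\beta$ \cite{Fr}. In degrees two and three this forces $\beta$ to be Pisot.

In the plane, self-inducing structures were found for rotations over quadratic fields \cite{AKT,KLV,ABPS}, for a few cubic cases \cite{GP,LKV,AH}, and in parametric families \cite{Ho,LV}. Poggiaspalla \cite{Po} developed a general formalism for them. Alevy, Kenyon and Yi \cite{AKY} built minimal rectangle exchanges from cubic Pisot units, with an affine rescaling in place of a similarity. The product of an interval exchange with the identity shows that some non-Pisot units of higher degree occur. For self-similar tilings the expansion constants were characterized by Thurston and Kenyon (see \cite{Ke}), but we know of no earlier characterization for piecewise isometries.

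A \emph{rectangle} is a product of two intervals of the form $[x,x')$. A \emph{rectangle exchange} is a bijection which translates each of finitely many rectangles.

\begin{thm}\label{Main}
For a real number $\beta>1$ the following are equivalent.
\begin{enumerate}
\item[(a)] $\beta$ is a scaling constant of a rational piecewise isometry.
\item[(b)] $1/\beta$ is an algebraic integer, and all its conjugates have modulus less than $\beta^2$.
\item[(c)] Some rectangle exchange of $[0,1)^2$ satisfies \eqref{Self}, has almost all points periodic, and has an aperiodic point.
\item[(d)] Some rectangle exchange of $[0,1)^2$ satisfies \eqref{Self} and has every orbit uniformly distributed. In particular it is minimal and uniquely ergodic.
\end{enumerate}
In {\rm(c)} and {\rm(d)} all corners and translations can be taken in $\Q(\beta)^2$.
\end{thm}

\begin{thm}\label{All}
For every real $\beta>1$ there is an orientation preserving piecewise isometry of a convex quadrilateral which satisfies \eqref{Self}, has almost all points periodic, and has an aperiodic point.
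\end{thm}

Thus a scaling constant need not be an algebraic integer even when the map is uniquely ergodic, and a cubic unit which occurs need not be Pisot. A piece of the small copy may split and recombine before it returns. This already happens for the pentagonal map of \cite{AH}, and is studied in \cite{LV}.

The examples come from a fixed point argument. We build a rectangle exchange which reads a program stored in its side lengths and executes it on a tiny square. The combinatorial description of the exchange does not depend on the program, so the program can describe the exchange itself. This use of Kleene's recursion idea is modelled on the fixed point tilings of Durand, Romashchenko and Shen \cite{DRS}. Condition (b) is what makes the construction fit into the available area.

Throughout, $s=1/\beta$ and $|\cdot|$ denotes area when applied to a set. If $s$ is algebraic, $\alpha$ is the largest modulus of its conjugates.

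\section{Proof of the bound on conjugates}

Clearly (c) and (d) each imply (a). Here we show that (a) implies (b).

Let $T$ act by the isometry $g_i$ on the piece $P^i$. Let $\Gamma$ be the group generated by the $g_i$, and $\Lambda\subset\C$ its subgroup of translations. Then $\Lambda$ has finite index, so it is finitely generated. It is non-zero, for otherwise $\Gamma$ would be finite and $T$ would have finite order.

The first return map to $\psi^k(P)$ is $\psi^kT\psi^{-k}$, and the integral of the return time is at most $|P|$. Hence the return time is at most $\beta^{2k}|P|/|P^i|$ on a subset of $\psi^k(P^i)$ of positive area. Two isometries which agree on a set of positive area are equal. Therefore $\psi^kg_i\psi^{-k}$ is a word of length $O(\beta^{2k})$ in the generators of $\Gamma$.

The linear part of $\psi^2$ is multiplication by some $\mu\in\C$ with $|\mu|=s^2$. We have just seen that $\mu\Lambda\subset\Lambda$, and that for fixed $v\in\Lambda$ the translation $\mu^kv$ has word length $O(\beta^{4k})$ in $\Gamma$. Since the index is finite, its coordinates in a basis of $\Lambda$ are also $O(\beta^{4k})$. So $\mu$ is an eigenvalue of an integer matrix of spectral radius at most $\beta^4$. From $s^4=\mu\bar\mu$ we conclude that $s$ is an algebraic integer and $\alpha\le\beta^2$.

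Suppose that $\alpha=\beta^2$. Then $s^4s's''=1$, where $s'$ is a conjugate of modulus $\alpha$ and $s''=\overline{s'}$. Apply to this relation an automorphism of $\overline\Q$ sending $s$ to $s'$. We obtain two conjugates whose product has modulus $s^8$, so some conjugate $s_*$ has $|s_*|\le s^4$. An automorphism sending $s$ to $s_*$ then gives two conjugates whose product has modulus at least $\beta^{16}>\alpha^2$. This contradiction proves (b).

\section{A criterion for self-induction}\label{Criterion}

Let $P$ be a convex polygon with $[0,\varepsilon_0)^2\subset P\subset[0,1)^2$ for a fixed $\varepsilon_0>0$. Put $P_j=s^jP$ and $S_j=P_j\setminus P_{j+1}$. Bijections of subsets of the plane are extended by the identity, and products are read from right to left. For such a map $F$ write
$$F_j(z)=s^jF(s^{-j}z).$$
Equation \eqref{Self} says that the first return map of $T$ to $P_1$ is $T_1$. A \emph{swap} exchanges two disjoint bounded rectangles $R$ and $R+v$ by translation.

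Take a large integer $D$ and put
$$u=s^D,\qquad I=[0,\beta u)^2,\qquad I'=[\beta u,\beta u+u)\times[0,u),\qquad B=I\cup I'.$$
Then $P_{D-1}\subset I\subset P_2$. Let $e$ be a point such that $A=e+I$ and $A'=e+I'$ lie in $S_0$. We use three swaps:
$$\rho:I\leftrightarrow A,\qquad \sigma:A'\leftrightarrow sA,\qquad \tau:sI\leftrightarrow I'.$$
Let $N$ be a product of swaps supported in $S_0$. Let $\Phi$ be a piecewise isometry of $P$ which preserves every $P_j$ and agrees with $\Phi_1$ on $P_1$. Until Section \ref{Other}, $P$ is the unit square and $\Phi$ is the identity. Define
\begin{equation}\label{Def}
G=\sigma N,\qquad T=\rho\,G_0G_1\cdots G_{D-1}\Phi,\qquad h=\tau\,\sigma_{D-1}\,G_D\,\sigma_{D-1}.
\end{equation}
Every factor of $h$ is supported in $B$.

\begin{lem}\label{Induce}
Suppose that the first return map of $N\Phi$ to $e+B$ is $e+z\mapsto e+h(z)$. Then $T$ satisfies \eqref{Self} and the origin is aperiodic.
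\end{lem}

\begin{proof}
Put $G'=G_1\cdots G_{D-1}$ and $G''=\sigma_{D-1}G_D\sigma_{D-1}$. Let $\Psi$ be the restriction of $\Phi$ to $S_0$. Then $T=(\rho\sigma N\Psi)(G'\Phi_1)$, and the second factor is supported in $P_1$.

The involution $\rho\sigma$ exchanges $I\cup sA$ with $e+B$. So the first factor sends a point of $I\cup sA$ to $e+B$, follows $N\Psi$ until the next visit to $e+B$, and sends the point back. It fixes the rest of $P_1$. Under this identification $\tau$ becomes $\rho_1$. Hence the first return map of $T$ to $P_1$ is $\rho_1G''G'\Phi_1$.

On the other hand $T_1=\rho_1G'G_D\Phi_1$. Since $N_{D-1}$ commutes with $G_D$, we have $G_{D-1}G_D=G''G_{D-1}$. The support of $G''$ lies in $P_D\cup s^{D-1}A'$ and that of $G_j$ lies in $S_j\cup s^{j+1}A$. These are disjoint for $j\le D-2$. Thus $G'G_D=G''G'$, which proves \eqref{Self}.

Finally $T(0)=e$, so the first return of $0$ to $P_j$ is $s^je$. These points are distinct.
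\end{proof}

The map $G_i$ fixes $P_j$ pointwise for $i\le j-2$, and preserves $P_{j-1}$ for $i\ge j-1$. It follows that
\begin{equation}\label{Back}
I\subset P_j\quad\Longrightarrow\quad T^{-1}(A)\subset P_{j-1}.
\end{equation}

The hypothesis of Lemma \ref{Induce} is circular, because $h$ contains a small copy of $N$. The next two sections resolve this.

\section{Coding of rectangle exchanges}

A \emph{form} is an integer linear combination of finitely many symbols. A \emph{blueprint} is a finite description of rectangles and translation vectors in which every finite coordinate is a form. Assigning real values to the symbols turns a blueprint into an actual object.

\subsection{Slips}
A \emph{slip by $t$} translates one of the half planes $x<0$, $x\ge0$, $y<0$, $y\ge0$ by $t$ along its boundary and fixes the complement. The following lemma is in the spirit of the generation theorem of Cornulier and Lacourte \cite{CL}. We need the word to be independent of the values of the symbols.

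\begin{lem}\label{Word}
Let a list of swaps and a length $W$ be given by forms in $t_1,\dots,t_p$. There is a word in the $8p$ slips by $\pm t_i$, depending only on these forms, with the following property. For all values of the $t_i$ for which the list consists of swaps inside $[0,W)^2$, the word agrees with their product on $[0,W)^2$.
\end{lem}

\begin{proof}
Slips of two complementary half planes compose to a translation. By conjugation we can therefore slide, by any form, any horizontal or vertical half plane or strip whose boundary is given by forms.

For $R=[x_0,x_1)\times[y_0,y_1)\subset[0,W)^2$ let $E_R$ be the following word. Slide the strip $x_0\le x<x_1$ up by $W$. Slide the strip $y_0+W\le y<y_1+W$ right by $W$. Undo the first move. Slide $x\ge W$ down by $y_0$, and then $y\ge W$ left by $x_0$. This word translates $R$ so that its lower left corner is $(W,W)$. It fixes $[0,W)^2\setminus R$ and the quadrant $x,y<0$ pointwise.

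Let $K$ slide $y\ge W$ left by $2W$ and then $x<0$ down by $2W$. It fixes $[0,W)^2$ and translates $[W,2W)^2$ into that quadrant. On $[0,W)^2$, the swap of $R$ and $R'$ is therefore
$$E_{R'}^{-1}K^{-1}E_R^{-1}E_{R'}KE_R.$$
Concatenate these words.
\end{proof}

\subsection{Machines}
A \emph{machine} consists of finitely many copies of the plane, called \emph{sheets}, and finitely many \emph{rules}. A rule translates a possibly unbounded rectangle in one sheet, its \emph{source}, onto a rectangle in the same or another sheet, its \emph{target}. Sources are pairwise disjoint and so are targets. There is an input sheet containing no target, and an output sheet containing no source.

The rules define a partial injection, whose maximal orbits we call \emph{runs}. A run may begin in any sheet. The machine \emph{computes} $z\mapsto z'$ if the run from $z$ in the input sheet ends at $z'$ in the output sheet.

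We combine machines by the usual operations on reversible flowcharts (cf.\ \cite{YAG}). All rules added here have translation vector $0$.
\begin{itemize}
\item \emph{Series.} Identify the output of one machine with the input of the next.
\item \emph{Branch.} Take disjoint rectangles $R_i$ and machines $M_i$. Send $R_i$ from a new input to the input of $M_i$, and from the output of $M_i$ to a new output.
\item \emph{Loop.} Take a machine $M$ and a rectangle $F$. Send $F$ from the output of $M$ to its input. Send the complement of $F$, cut into four rectangles, from a new input to the input of $M$, and from the output of $M$ to a new output.
\end{itemize}
Each operation keeps sources disjoint and targets disjoint. Started outside $F$, the loop applies $M$ repeatedly until the point is again outside $F$.

We need one more machine, the \emph{conveyor}. Take $b>0$, integers $p,q\ge2$ and $|\delta|<b$, and put $b'=b+\delta$. The conveyor has one inner sheet, which $[0,b')\times[0,b)$ enters from the input with vector $0$. Its other rules are
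$$
\begin{array}{lll}
\text{source}&\text{vector}&\text{to the sheet}\\
{[0,pb-b')}\times[0,qb)&(b',0)&\text{inner}\\
{[pb-b',pb)}\times[0,qb-b)&(b'-pb,\ b)&\text{inner}\\
{[pb-b',pb)}\times[qb-b,qb)&(b'-pb,\ b-qb)&\text{output.}
\end{array}
$$
A point travels through the $q$ rows of $[0,pb)\times[0,qb)$. Each row changes its first coordinate by $-pb\equiv p\delta \pmod{b'}$. So in $O(pq)$ steps the conveyor computes
\begin{equation}\label{Conv}
(x,y)\mapsto(x+pq\delta \bmod b',\ y)\qquad\text{on }[0,b')\times[0,b).
\end{equation}
There is also a vertical version.

\subsection{Parameters}\label{Par}
Assume (b), and let $r$ be the degree of $s$. Write
$$us^i=\sum_{j=0}^{r-1}m_{ij}s^j\qquad(0\le i<r,\ m_{ij}\in\Z).$$
Taking conjugates and inverting a Vandermonde matrix gives $m_{ij}=O(\alpha^D)$. Note that $\alpha>1$, since the norm of $s$ is a non-zero integer. Let $n\ge2$ be least such that all $|m_{ij}|\le n^2$. As $\alpha<\beta^2$,
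\begin{equation}\label{Room}
nu\to0\quad\text{exponentially as }D\to\infty.
\end{equation}
Choose $q'_{ij}\in[2n,3n)$ congruent to $-m_{ij}$ modulo $n$. Then
\begin{equation}\label{Split}
m_{ij}=nq_{ij}-(n+1)q'_{ij}\quad\text{with an integer }q_{ij}\in[2,7n].
\end{equation}

A number $\ell\in(0,1)$ and positive integers $L,a_-,a_+$ will be chosen later, independently of $D$. Implied constants may depend on them, but never on $D$. Put
$$c=(L+65)\beta u,\qquad C=2(a_++1)c,\qquad b=4C.$$
The \emph{basic parameters} are
$$1,\ s,\ \beta,\ \ell,\ s\ell,\ \beta\ell,\ u,\ \beta u,\ \beta^2u,\ c,\ a_-c,\ a_+c,\ nb,\ q_{ij}b,\ q'_{ij}b.$$
The \emph{parameters} are
$$\gamma/2,\qquad u\gamma/2,\qquad u^2\gamma/2,\qquad u^3s^i\gamma/2\quad(0\le i<r),$$
where $\gamma$ runs over the basic ones. The factor $1/2$ is needed only in Section \ref{Uniform}. From now on the symbols in blueprints are the parameters, regarded as independent. For example, $C$ is a form whose coefficients do not depend on $a_+$. The number of parameters depends only on $r$. For large $D$ their values lie in $[0,\beta]$.

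The \emph{letters} are the slips by $\pm ut$, where $t$ is a parameter. We number them $0,\dots,k-1$.

\begin{lem}\label{Add}
For each parameter $t$ and each of the four axis directions there is a machine, with a blueprint depending only on $r$, which for large $D$ computes the translation by $ut$ in that direction, with domain $[-C,C)^2$.
\end{lem}

\begin{proof}
If $t$ is $\gamma/2$, $u\gamma/2$ or $u^2\gamma/2$, then $ut$ is a parameter and one rule suffices. Otherwise $t=t_i$, where $t_j=u^3s^j\gamma/2$, and $ut=\sum_jm_{ij}t_j$. Consider the positive horizontal direction; the others are alike. Translate $[-C,C)^2$ to $[C,3C)^2$. For each $j$ apply in series the conveyors with $(p,q,\delta)$ equal to $(n,q_{ij},t_j)$ and $(n+1,q'_{ij},-t_j)$. Then translate back. The displacements in \eqref{Conv} have total size $O(n^2u^3)=o(u)$, so no reduction modulo $b'$ occurs. By \eqref{Split} they add up to $ut$.
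\end{proof}

Branch on a half plane, using Lemma \ref{Add} on one side and the identity on the other. This gives for each letter a machine which computes it on $[-C,C)^2$.

\subsection{Reading a word}

\begin{lem}\label{Read}
There is a blueprint of a machine, depending only on $r$, with the following property. For each word of $L\ge1$ letters there are integers $a_\pm$, depending only on the word, such that for large $D$:
\begin{enumerate}
\item the machine computes the word on $[0,64\beta u)^2$, by runs which stay within $O(nu)$ of the origin;
\item every run, wherever it begins, passes through $O(1)$ conveyors and makes $O(1)$ other steps.
\end{enumerate}
All finite coordinates in its rules are $O(nu)$.
\end{lem}

\begin{proof}
Let the letters be $d_0,\dots,d_{L-1}$ in order of application. We store them in an orbit of $\chi(a)=a+\lfloor a/k\rfloor$, as in Terras' lemma on the $3x+1$ map \cite{Te}. For $j\le i$ and $v\in\Z$,
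$$\chi^j(a+vk^i)=\chi^j(a)+v(k+1)^jk^{i-j}.$$
Thus the residues of $a,\chi(a),\dots$ modulo $k$ can be prescribed one after another. Choose $a_-\ge k(k+2)$ with $\chi^i(a_-)\equiv d_i$ for $i<L$, and put $a_+=\chi^L(a_-)$.

For integers $m,l$ let $\langle m,l\rangle$ be the cell $2c(m,l)+[-c,c)^2$. The \emph{offset} of a point is its position relative to the centre of its cell. For $j=1,k$ let $F^j$ be the union of the cells with $j\le m\le a_+$ and $1\le l\le a_+$. Let $\mathrm{Slide}(v,j)$ be the loop of the translation by $2cv$ with the rectangle $F^j$. Slides preserve offsets.

A \emph{round} accepts only the cells $\langle a,0\rangle$ with $a_-\le a<a_+$, and does three things in series.
\begin{itemize}
\item $\mathrm{Slide}((-k,1),k)$ takes $\langle a,0\rangle$ to $\langle d,l\rangle$, where $a=kl+d$ and $0\le d<k$.
\item Branch on the $k$ columns of cells $m=d$. In column $d$, translate to $\langle0,l\rangle$. If the letter $d$ is a vertical slip, apply its machine there. If it is horizontal, go to $\langle l,0\rangle$ by $\mathrm{Slide}((1,-1),1)$, apply its machine, and come back by $\mathrm{Slide}((-1,1),1)$. Then translate back to column $d$.
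\item $\mathrm{Slide}((k+1,-1),k)$ takes $\langle d,l\rangle$ to $\langle\chi(a),0\rangle$.
\end{itemize}
When the letter is applied, its boundary line passes through the centre of the cell. So a round applies the letter $d$ to the offset, provided the point does not leave its cell at that moment.

The required machine translates by $2c(a_-,0)$, loops the round with $F$ equal to the union of the cells $\langle a,0\rangle$ for $a_-<a<a_+$, and translates by $-2c(a_+,0)$. Its blueprint depends only on $r$. An offset starting in $[0,64\beta u)^2$ moves by at most $\beta u$ per letter, so it stays in $(-c,c)^2$. This proves (1).

For (2), each slide makes $O(1)$ steps, so we need only bound the number of rounds. For an arbitrary offset the letter changes $l$ by at most one. A completed round therefore ends in a column
$$m\ge\min\{d+(k+1)(l-1),\ a_++1\}>a,$$
because $l\ge k+2$. Hence a run contains at most $a_+$ complete rounds.
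\end{proof}

\section{Self-inducing maps with periodic orbits}\label{Periodic}

We prove that (b) implies (c).

Put $B^i=B+(2i\beta u,0)$ and $U=B^0\cup\dots\cup B^6$. Precede the machine of Lemma \ref{Read} by rules which accept only $U$. Replace every infinite coordinate of a source by $\pm\ell$. By \eqref{Room}, for large $D$ this does not affect the runs from $U$, and all sources and targets lie in $[-2\ell,2\ell)^2$. From now on each sheet is this square. Identify the input and output sheets, and call the result the \emph{home} sheet. Let $f$ be the partial injection defined by the rules.

For each sheet $X$ place two copies $X^+$ and $X^-$ in $S_0$, pairwise disjoint and centred at points of $\ell\Z^2$. This is possible for a small rational $\ell$, which we now fix. Let $e$ be the centre of the $+$ copy of the home sheet. Write $U^\pm$ for the copies of $U$ in the two copies of the home sheet. Define three products of swaps:
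\begin{itemize}
\item $J$ swaps, for each rule, the $+$ copy of its source with the $-$ copy of its target;
\item $\iota$ swaps $X^+$ with $X^-$ for each sheet $X$;
\item $\kappa$ translates $e+B^i$ to $e+B^{i+1}$, with $i$ taken modulo $7$.
\end{itemize}
The first two are involutions. The product $\iota J$ follows $f$ on the $+$ copies and $f^{-1}$ on the $-$ copies, and changes copy when the step is undefined. So it turns each finite run into a cycle. This device comes from reversible computation \cite{Be,KO}.

Put $N=\kappa\iota J$. By \eqref{Def},
$$h=\tau\,\sigma_{D-1}\,\sigma_D\,\kappa_D\,\iota_D\,J_D\,\sigma_{D-1}.$$
Call these factors $g^6,\dots,g^0$ from left to right. Each has finite order and is supported in $B$. Let $g$ be the map of $U$ which acts on $B^i$ as the translated copy of $g^i$.

The maps $J,\iota,\kappa,\sigma,\sigma_{-1}$ have blueprints which are now fixed, although $L$, $a_\pm$ and $D$ have not been chosen. Hence $g$ is a product of swaps whose coordinates are fixed forms in the quantities $ut$, with $t$ a parameter. We make the remaining choices in this order.
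\begin{enumerate}
\item Lemma \ref{Word}, with $W=64\beta u$, gives a word in the letters from these forms alone. Let $L$ be its length.
\item Lemma \ref{Read} gives $a_\pm$ from the word alone.
\item Take $D$ large.
\end{enumerate}
All parameters now have values, and all the formal swaps are actual swaps. By the two lemmas, the machine computes $g$ on $U$.

The first return map of $\iota J$ to $U^+$ is therefore $g$, and that of $N$ is $\kappa g$. So the first return map of $N$ to $e+B$ is $g^6\cdots g^0=h$, translated by $e$. By Lemma \ref{Induce}, the rectangle exchange $T$ satisfies \eqref{Self} and has an aperiodic point. Its data lie in $\Q(\beta)$.

It remains to show that the set $\Omega$ of aperiodic points is null. The $f$-orbits through $U$ are cycles, because $g$ has finite order. The other $f$-orbits are finite runs by Lemma \ref{Read}. So every orbit of $\iota J$ is periodic. Those which avoid $U^+$ are also periodic orbits of $T$. Every other point of $S_0$ enters $I\cup sA$ within $O(n^2)$ steps of $T$. Hence
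$$|\Omega\cap S_0|\le O(n^2)\,|\Omega\cap(I\cup sA)|.$$
By \eqref{Self} we have $\Omega\cap P_j=s^j\Omega$. Since $I\subset P_j$ for some $j=D-O(1)$, it follows from \eqref{Back} that $\Omega\cap I$, $\Omega\cap A$ and $\Omega\cap sA$ have area $O(u^2)|\Omega|$. Thus
$$(1-s^2)|\Omega|\le O(n^2u^2)\,|\Omega|.$$
For large $D$, \eqref{Room} gives $|\Omega|=0$. This proves (c).

\section{Uniform distribution of orbits}\label{Uniform}

We prove that (b) implies (d). We alter $N$ so that all its orbits pass through $e+B$, while the first return map is still $h$.

First we give the unwanted cycles a simple cross section. Place a third copy $X^0$ of each sheet in $S_0$. Let $J'$ swap each $X^+$ with $X^0$, and let $J''$ swap each source in $X^+$ with its copy in $X^0$. The map $\iota JJ'J''$ differs from $\iota J$ only at the last point $z$ of a finite run, where it goes $z^+\mapsto z^0\mapsto z^-$. Let $Z$ be $S_0$ with all the squares $X^\pm$ removed. Every orbit of $\iota JJ'J''$ either meets $U^+\cup U^-$ and avoids $Z$, or is a cycle meeting $Z$ exactly once.

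Next we sweep $Z$. Cut it into finitely many rectangles whose corners are forms in $1,s,\ell$. Take one of them, written as $[0,x)\times[0,y)$ relative to its corner. Swap $[0,x-2\beta u)\times[0,y/2)$ with $[2\beta u,x)\times[y/2,y)$, and then swap the lower and upper halves. The product moves points to the right along the lower half and brings them back along the upper half. Each of its cycles meets $[0,2\beta u)\times[0,y/2)$ once. Follow it by the same construction in this smaller rectangle, with the axes interchanged and step $\beta u$. Now each cycle meets the corner square $[0,\beta u)^2$ once.

Do this in all the rectangles simultaneously, and then permute their corner squares and $A$ cyclically. Call the resulting map $\Sigma$. A cyclic permutation is a product of two involutions, so $\Sigma$ is a product of six. Every $\Sigma$-orbit in $Z\cup A$ is a cycle meeting $A$ once. Cut each half of each rectangle by the grid of mesh $\beta u$ based at its lower left corner. Iteration of $\Sigma$ takes each grid piece into $A$ by a single translation, and takes each complete square onto $A$.

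Finally we put the backward cycles through $U^-$ to work. Take now $U=B^0\cup\dots\cup B^{31}$, and let $\kappa$ permute the $64$ copies of $B$ in $U^\pm$ cyclically in the order
$$B^{0+},\,B^{1+},\,B^{0-},\,B^{1-},\ B^{2+},\,B^{3+},\,B^{2-},\,B^{3-},\ \dots$$
Put $N=\Sigma\kappa\iota JJ'J''$. This is a product of $12$ involutions, so $h=g^{15}\cdots g^0$ is a product of $16$, each made of disjoint swaps.

In each of these swaps $R\leftrightarrow R+v$, one side of $R$ is $u$ times a form in the basic parameters. For a conveyor it is the side perpendicular to the rows. We may therefore cut $R$ into two equal halves $R',R''$ whose corners are forms in the quantities $ut$. For each $i$, let $\theta^{2i}$ consist of the swaps $R'\leftrightarrow R'+v$ arising from $g^i$. Let $\theta^{2i+1}$ consist of the swaps $R'\leftrightarrow R''$ and $R'+v\leftrightarrow R''+v$. These are involutions and
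$$g^i=(\theta^{2i+1}\theta^{2i})^2.$$
Let $g$ act on $B^j$ as $\theta^j$. Choose the word, $a_\pm$ and $D$ as in Section \ref{Periodic}, so that the machine computes $g$.

Since $g=g^{-1}$, the first return map of $\iota JJ'J''$ is $g$ on both $U^+$ and $U^-$. It is the identity on $Z$. Hence the first return map of $N$ to $Z\cup U^+\cup U^-$ is $\Sigma\kappa g$, that to $U^+\cup U^-$ is $\kappa g$, and that to $e+B$ is $h$. So $T$ satisfies \eqref{Self}. Moreover every point now enters $P_1$, and hence each $P_j$, in bounded time.

Let $\mathcal M$ be the set of finitely additive $T$-invariant probability measures on finite unions of rectangles in $P$. It contains the area. It also contains every cluster point of the averages along an orbit. To prove (d), it suffices to show that $\mathcal M$ has only one element.

\begin{lem}\label{Reduce}
For each rectangle $R\subset S_0$ there are an integer $c_R\ge0$ and $O(n^2+1/u)$ rectangles $R^i\subset I$, with a constant independent of $R$, such that
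$$\nu(R)=c_R\,\nu(I)+\sum_i\nu(R^i)\qquad\text{for all }\nu\in\mathcal M.$$
\end{lem}

\begin{proof}
If every point $z$ of a rectangle reaches $z+v$ along its orbit in bounded time, then the rectangle and its translate have the same $\nu$-measure. We cut $R$ and move the parts in this way, stopping any part which arrives in $I\cup sA$.

One step of $N$ cuts a rectangle into $O(1)$ rectangles. By \eqref{Conv}, so does a passage through a whole conveyor in either direction. A rectangle lying inside a conveyor is first cut, along the grid with sides $b'$ and $b$, into $O(n^2)$ rectangles of diameter $O(u)$. Each of these reaches the end of the conveyor by a rotation modulo $b'$, hence in $O(1)$ parts. By Lemma \ref{Read}(2), $R$ is thus replaced by $O(1)$ rectangles together with $O(n^2)$ rectangles of diameter $O(u)$, all in $Z$, $U^\pm$ or $I\cup sA$.

A rectangle in $Z$ consists of complete grid squares and $O(1/u)$ partial ones. The latter number is $O(1)$ if its diameter is $O(u)$. The sweep, followed by $\rho$, takes the complete squares onto $I$ and the partial ones into $I$.

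A rectangle in $U^\pm$ reaches $I\cup sA$ in $O(1)$ parts. Indeed it passes $O(1)$ times through the machine, and a full sweep returns each point to its place.

For a rectangle in $sA$ we apply $T_1^{-1}$. As $I=P_{D-1}$, its image lies in $I$ by \eqref{Back}. The image has $O(1)$ parts, because only $\rho$, $G_{D-2}$ and $G_{D-1}$ take part in the action of $T^{-1}$ on $A$.
\end{proof}

Let $\Delta\le1$ be the supremum of $|\nu(R)-|R||$ over $\nu\in\mathcal M$ and rectangles $R\subset P$. Fix $\nu\in\mathcal M$. Put $m=D-1$ and $w_j=\nu(P_j)/|P_j|>0$. By \eqref{Self}, the restriction of $\nu$ to $P_j$, rescaled and normalized, belongs to $\mathcal M$. In particular $|\nu(R^i)-w_m|R^i||\le\Delta w_m|I|$ for any rectangle $R^i\subset I$.

Apply Lemma \ref{Reduce} to $\nu$ and to the area. When we subtract $w_m$ times the second identity from the first, the terms with $c_R$ cancel. Doing the same for each rescaled restriction gives, for all rectangles $R$ and all $j\ge0$,
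\begin{equation}\label{Shell}
\bigl|\nu(R\cap S_j)-w_{j+m}|R\cap S_j|\bigr|\le\eta\, s^{2j}w_{j+m},
\end{equation}
where $\eta=\varepsilon\Delta$ and $\varepsilon=O(n^2u^2+u)$. By \eqref{Room}, $\varepsilon$ is exponentially small in $m$. The case $R=P$ reads
\begin{equation}\label{Rec}
w_j=s^2w_{j+1}+(1-s^2+\eta_j)\,w_{j+m},\qquad|\eta_j|\le\eta.
\end{equation}

We show that $w_j$ varies slowly. Consider the random walk with steps $1$ and $m$ of probabilities $s^2$ and $1-s^2$. Start it at $i\in[j,j+m)$ and stop it on entering $[j+m^3,j+m^3+m)$. It stops at any given site $x$ of this interval with probability at least $c_0/m$, where $c_0>0$ depends only on $s$. Indeed, the number of short steps before the $p$-th long step is a sum of $p$ independent geometric variables. Choose $p\asymp m^2$ so that the mean position after that step is $x+O(m)$. The deviation required is $O(\sqrt p)$, and the local limit theorem gives the bound.

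The walk makes $O(m^2)$ long steps. So by \eqref{Rec}, $w_i$ is the expected value of $w$ at the stopping site, up to a factor $1+O(m^2\eta)$. Let $\lambda_j$ be the ratio of the maximum to the minimum of $w$ on $[j,j+m)$. We obtain $\lambda_j=O(m)$ and
$$\lambda_j\le\bigl(1+O(m^2\eta)\bigr)\Bigl(\bigl(1-\frac{c_0}m\bigr)\lambda_{j+m^3}+\frac{c_0}m\Bigr).$$
Taking suprema gives $\lambda_j=1+O(m^4\eta)$ for all $j$. Since $w_0=1$, we have $w_j=\exp(O(jm^4\eta))$. In particular $\nu(P_j)\to0$ for large $D$. Summing \eqref{Shell},
$$\bigl|\nu(R)-|R|\bigr|\le\sum_{j\ge0}s^{2j}\bigl(|w_{j+m}-1|+\eta w_{j+m}\bigr)=O(m^5\eta).$$
Thus $\Delta\le O(m^5\varepsilon)\Delta$, and $\Delta=0$ for large $D$. This proves (d) and completes the proof of Theorem \ref{Main}.

\section{Systems with rotations}\label{Other}

\subsection{Irrational angles}
We prove Theorem \ref{All}. Condition (b) served only to multiply a translation by $u$ in Lemma \ref{Add}. A rotation can do this for any $\beta$. Define $\varphi$ near $\pi/3$ by $2\cos\varphi=1+u$, and put
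$$P=\bigl\{z\in[0,\infty)^2:\ \mathrm{Re}(e^{-i\pi/12}z)<\tfrac12,\ \ \mathrm{Re}(e^{-i(\pi/12+\varphi)}z)<\tfrac12\bigr\},$$
where $e^{i\cdot}$ denotes the exponential. Let $V$ be the triangle of non-zero $z\in P$ with $\pi/24<\arg z<\pi/8$. Let $\Phi$ exchange $V$ and $e^{i\varphi}V$ by the rotations through $\pm\varphi$ about the origin. It meets the requirements of Section \ref{Criterion}. Note that $\Phi$ does not occur in $h$, so the machine need not imitate it.

In Section \ref{Par} put $r=n=1$, drop the dimensions of the conveyors, and add $\ell\cos\varphi$ and $\ell\sin\varphi$ to the basic parameters. Allow \emph{rotation rules}, which map a whole sheet $X$ to a sheet $Y$ by $z\mapsto e^{\pm i\varphi}z$. For $t=u^3\gamma/2$, let $v$ be the vector of length $t$ in the required direction. After restricting to $[-C,C)^2$, rotate by $\varphi$, add $v$, rotate twice by $-\varphi$, add $v$, rotate by $\varphi$, and subtract $v$. The result is the translation by
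$$(e^{-i\varphi}+e^{i\varphi}-1)v=uv.$$
So Lemmas \ref{Add} and \ref{Read} hold without conveyors.

We lay out the sheets as in Section \ref{Periodic}, with one change. For a rotation rule from $X$ to $Y$ with angle $\varphi$, centre $X^+$ at a point $z_0\in\ell\Z^2\cap V$ and $Y^-$ at $e^{i\varphi}z_0$. For the angle $-\varphi$ interchange the two positions. Put all other copies outside $V\cup e^{i\varphi}V$. We require the closed discs of radius $3\ell$ about the centres to be disjoint, to lie in the interior of $S_0$, and to miss the boundaries of the two triangles. For small $\ell$ this can be arranged at $\varphi=\pi/3$, and the same choice works for all large $D$. The centres are fixed forms in the parameters.

Let $J$ consist of the swaps for the translation rules only. The exchange of $X^+$ and $Y^-$ for a rotation rule is performed by $\Phi$. If $\Phi$ takes a point of one of these squares outside the other, then the image lies in no sheet. At the next step $\Phi$ brings it back and $\iota$ changes its copy, just as at the end of a run. A point which lies outside the sheets together with its $\Phi$-image has period at most two. Hence Section \ref{Periodic} applies with $\iota J\Phi$ in place of $\iota J$, and with $N=\kappa\iota J$ as before. Every piece of $T$ is translated or rotated by $\pm\varphi$. This proves Theorem \ref{All}.

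\subsection{Five-fold and seven-fold}
Requiring a common rational angle on all pieces does not shorten the list in Theorem \ref{Main}.

\begin{cor}
Let $q\ge3$ and $\zeta=\exp(2\pi i/q)$. Every $\beta$ satisfying {\rm(b)} is a scaling constant of a piecewise isometry which rotates all its pieces by $2\pi/q$, has vertices in $\Q(\beta,\zeta)$, and has almost all points periodic.
\end{cor}

\begin{proof}
Transfer the map $T$ of (c) linearly to the lozenge $[0,1)+\zeta[0,1)$. It is still a piecewise translation satisfying \eqref{Self}. Extend it by the identity to the star formed by the $q$ rotated copies of this lozenge. The first return map of $z\mapsto\zeta T(z)$ to the star scaled by $s$ is $z\mapsto\zeta T_1(z)$. Its $q$-th power acts on the first lozenge as $T$.
\end{proof}

A quadratic $\beta$ satisfies (b) exactly when $1/\beta$ is an algebraic integer whose norm has modulus less than $\beta$. With $\omega$ the golden mean, $\omega^5/2\approx5.545$ is thus a scaling constant of a five-fold piecewise rotation over $\Q(\zeta_5)$. It is not an algebraic integer.

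For seven-fold rotations let $\xi=1/(2\cos(3\pi/7))\approx2.247$. Akiyama and Harriss noticed that their map avoids the non-Pisot fundamental unit $\xi-1$. Theorem \ref{Main} gives a reason. The number $1/(\xi-1)$ has a conjugate of modulus $\xi>(\xi-1)^2$, so no power of $\xi-1$ is a scaling constant of any rational piecewise isometry. On the other hand the unit $\xi(\xi-1)\approx2.802$, with conjugates near $-0.247$ and $1.445$, satisfies (b) and is not Pisot. Such units are in the majority.

\begin{cor}
Order by size the units of a totally real cubic field which are scaling constants of rational piecewise isometries. The Pisot units have density $1/3$ among them.
\end{cor}

\begin{proof}
For a positive unit $\beta$ with other conjugates $\beta',\beta''$, put $x=-\log|\beta'|$ and $y=-\log|\beta''|$. By Dirichlet's theorem the points $(x,y)$ form a lattice, and $x+y=\log\beta$. Condition (b) is $-\log\beta<x<2\log\beta$, and the Pisot condition is $0<x<\log\beta$. For a given upper bound on $\beta$ these define triangles whose areas have ratio $3$.
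\end{proof}

The Pisot property seen in \cite{AH} therefore does not follow from invertibility, from the cyclotomic field, or from the periodicity of almost all orbits. Our maps have many pieces, and we do not decide whether the particular lozenge maps of \cite{AH} have only Pisot scaling constants. It would be interesting to know the least number of pieces for which a non-unit occurs with rational angles.

\end{document}
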